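\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{A short proof of the Liouville theorem for periodic Monge-Amp\`ere measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin, Li, Tran and Tu proved that a convex function on $\R^n$ with nonzero periodic Monge-Amp\`ere measure is a quadratic polynomial plus a periodic function. We give a short proof in the same generality, so the measure may be degenerate or singular. The main observation is local: if two convex functions have the same Monge-Amp\`ere measure and are both close to $|x|^2/2$, then their normalized difference is close to a harmonic function. We apply it to a solution and its lattice translates. No Harnack inequality, covering lemma, periodic corrector or homogenization rate is needed.
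\end{abstract}

\section{Introduction}

Entire solutions of an elliptic equation with periodic data often look like those of the averaged equation, up to periodic terms. Avellaneda-Lin \cite{AL89} proved this for linear equations in divergence form, and Moser-Struwe \cite{MS} for a class of nonlinear variational equations. For the Monge-Amp\`ere operator the averaged equation has constant right-hand side, and its entire convex solutions are quadratic by the theorem of J\"orgens \cite{J}, Calabi \cite{Ca} and Pogorelov \cite{P}.

This paper concerns convex Alexandrov solutions of
\begin{equation}\label{eq:MA}
\det D^2u=\mu\quad\text{in }\R^n,
\end{equation}
where $\mu$ is a nonnegative locally finite Borel measure such that
\begin{equation}\label{eq:per}
\mu\not\equiv0,\qquad \mu(\,\cdot+z)=\mu\quad\text{for all }z\in\Z^n .
\end{equation}
Any other lattice of periods reduces to $\Z^n$ by a linear change of variables.

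Caffarelli-Li \cite{CL04} classified the solutions when $\mu$ has a positive H\"older continuous density. Li-Lu \cite{LL} treated measurable densities lying between two positive constants, and asked about the degenerate case. Jin-Li-Tran-Tu \cite{JLTT} settled it for every $\mu$ satisfying \eqref{eq:per}. More recently, Hu-Tu \cite{HT} obtained a complex analogue, assuming two-sided quadratic growth and a regularity condition on the measure. Our purpose is to give a simpler proof of the theorem of \cite{JLTT}.

\subsection{Main results}

We write $\mu(\mathbb T^n)=\mu([0,1)^n)$.

\begin{Definition}
A convex solution $u$ of \eqref{eq:MA} is called a \emph{periodic solution} if $u=P+\xi$, where $\xi$ is $\Z^n$-periodic and
\begin{equation}\label{eq:P}
P(x)=\tfrac12x^\top Ax+b\cdot x+c,\qquad A\text{ symmetric and positive definite}.
\end{equation}
\end{Definition}

A periodic polynomial is constant, so $u$ determines $P$ and $\xi$ up to an additive constant. The two statements below are Theorems 1.2 and 1.3 of \cite{JLTT}. The second is the main one.

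\begin{Theorem}\label{thm:unique}
Assume \eqref{eq:per}. For each $P$ as in \eqref{eq:P} with $\det A=\mu(\mathbb T^n)$, equation \eqref{eq:MA} has a periodic solution $P+\xi$, and any two such solutions differ by a constant.
\end{Theorem}

\begin{Theorem}\label{thm:main}
Assume \eqref{eq:per}. Then every convex solution $u:\R^n\to\R$ of \eqref{eq:MA} is a periodic solution, and its matrix $A$ satisfies $\det A=\mu(\mathbb T^n)$.
\end{Theorem}

What is new here is the proof of Theorem \ref{thm:main} and of the uniqueness in Theorem \ref{thm:unique}. The existence statement is not used in either. We include its known proof for completeness.

\subsection{The difficulty and the ideas of the proof}

Since $\mu$ need not be doubling, the Harnack inequality of Caffarelli-Guti\'errez \cite{CG} is not available. The proof in \cite{JLTT} builds a substitute on large sections from a covering lemma, a maximal operator and a growth dichotomy for subsolutions. It then finds the matrix $A$ from a quantitative homogenization estimate, computes the suprema of the second differences of $u$, and compares $u$ with a periodic solution. The proof in \cite{HT} also begins by determining the polynomial, using homogenization rates, energy estimates and singular integrals. It ends with an estimate of weak Harnack type.

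We do not determine the polynomial in advance. For $z\in\Z^n$ the translate $u(\cdot+z)$ also solves \eqref{eq:MA}, and Theorem \ref{thm:main} amounts to saying that $u(\cdot+z)-u$ is affine. This follows from three facts about the sections $S_h=\{u<h\}$ of a suitably normalized solution.
\begin{enumerate}
\item Rescalings of $u$ on large sections converge along subsequences to $|x|^2/2$. We need neither a rate nor any relation between the rescalings at different heights.
\item By convexity, $u(\cdot+z)-u=O(h^\gamma)$ on $S_h$ for some $\gamma<1$.
\item On a large section this difference is nearly harmonic. So its distance from the affine functions on $S_h$, if not zero, grows faster than $h^\gamma$.
\end{enumerate}

The third fact is the heart of the matter. It requires compactness of the normalized differences, which would usually come from a Harnack inequality. Instead we consider their upper and lower limits. The upper limit is subharmonic and the lower limit is superharmonic. A single application of the area formula shows that they agree almost everywhere, and hence they agree everywhere.

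Several of the devices are borrowed. Upper and lower limits of this kind are due to Barles-Perthame \cite{BP}, and perturbed test functions to Evans \cite{E}. Contact sets of almost full $\mu$-measure appear in \cite[Lemma 2.10]{JLTT}, a refinement of the critical density estimate of \cite{CG}. That lemma is the closest antecedent of Step 3 in the proof of Proposition \ref{prop:harm}, and our smoothing step follows \cite[Remark 2.9]{JLTT}. Improvement of flatness by compactness is in the spirit of Avellaneda-Lin \cite{AL87} and Savin \cite{S}; see Guti\'errez-Nguyen \cite{GN} for the linearized Monge-Amp\`ere equation with a continuous positive density. Comparing a solution with its lattice translates is familiar from the uniformly elliptic theory \cite{AL89,MS}. The normalization of sections is Caffarelli's \cite{C90}, and blow-down limits are identified through a constant-density Liouville theorem in \cite{HT} as well.

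Section \ref{sec:harm} contains the harmonic approximation, in which periodicity plays no role. Section \ref{sec:sections} establishes the first two facts above. The theorems are proved in Section \ref{sec:proof}.

\section{Harmonic approximation for differences of solutions}\label{sec:harm}

Throughout, $q(x)=|x|^2/2$ and $B_r=B_r(0)$. The Monge-Amp\`ere measure of a convex function $\phi$ is $\mu_\phi(E)=|\partial\phi(E)|$. Weak convergence of measures, written $\rightharpoonup$, is tested against continuous functions of compact support.

\subsection{Classical tools}

Besides elementary facts on convex and harmonic functions, the proof of Theorem \ref{thm:main} uses the following classical results.

\begin{itemize}
\item[(A)] \emph{Weak continuity} \cite[Section 1.2]{G}. If convex functions $\phi_k$ converge to $\phi$ locally uniformly in an open set, then $\mu_{\phi_k}\rightharpoonup\mu_\phi$ there. In particular, $\limsup_k\mu_{\phi_k}(F)\le\mu_\phi(F)$ for each compact subset $F$.

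\item[(B)] \emph{Alexandrov's estimate} \cite[Section 1.4]{G}. If $\Omega$ is bounded, open and convex, and $\phi\in C(\overline\Omega)$ is convex and vanishes on $\partial\Omega$, then
\[
|\phi(x)|^n\le C(n)\operatorname{diam}(\Omega)^{n-1}\operatorname{dist}(x,\partial\Omega)\,\mu_\phi(\Omega)\quad\text{for }x\in\Omega.
\]

\item[(C)] \emph{The Dirichlet problem in a ball $B$.} If $f_j\in C^\infty(\overline B)$ is positive on $\overline B$ and $g_j\in C^\infty(\partial B)$, there is a convex $\psi_j\in C^\infty(\overline B)$ with $\det D^2\psi_j=f_j$ in $B$ and $\psi_j=g_j$ on $\partial B$ \cite{CNS}. Suppose also that $\psi\in C(\overline B)$ is convex, $g_j\to\psi$ uniformly on $\partial B$, $f_j\,\ud x\rightharpoonup\mu_\psi$ in $B$, and $\sup_j\int_Bf_j<\infty$. Then $\psi_j\to\psi$ locally uniformly in $B$. For fixed boundary values see \cite[Section 1.6]{G}; the comparison principle reduces the general case to that one.

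\item[(D)] \emph{The J\"orgens-Calabi-Pogorelov theorem.} A convex $\phi:\R^n\to\R$ with $\mu_\phi=\lambda\,\ud x$ for a constant $\lambda>0$ is a quadratic polynomial. See \cite{CL03} for viscosity solutions, which include Alexandrov solutions by \cite[Section 1.3]{G}.
\end{itemize}

We also recall the viscosity criterion for superharmonicity. A bounded lower semicontinuous function $w$ is superharmonic provided that $\Delta\varphi\le0$ for every quadratic polynomial $\varphi$ such that $w-\varphi$ has a strict local minimum. Indeed, if comparison with a harmonic function $H$ fails in a ball, then $w-H-\eta|x|^2$ has an interior minimum at some $x_0$ for small $\eta>0$. The second-order Taylor polynomial of $H+\eta|x|^2-\frac\eta2|x-x_0|^2$ at $x_0$ then violates the criterion.

\subsection{A compactness result}

The equation for a difference of two solutions enters only through the following inequality.

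\begin{Lemma}\label{lem:matrix}
Let $X,Y$ be positive definite symmetric matrices with $\det X=\det Y$, and let $s\in\R\setminus[0,1]$. If $M=X+s(Y-X)\ge0$, then $\det M\le\det X$.
\end{Lemma}

\begin{proof}
Exchanging $X$ and $Y$ if necessary, assume $s>1$. Then $Y=(1-\frac1s)X+\frac1sM$. Since $\det^{1/n}$ is concave on nonnegative symmetric matrices,
\[
(\det X)^{1/n}=(\det Y)^{1/n}\ge(1-\tfrac1s)(\det X)^{1/n}+\tfrac1s(\det M)^{1/n}.\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:harm}
Let $R>1$, and let $u_k,\tilde u_k$ be convex functions in $B_R$ with $\mu_{u_k}=\mu_{\tilde u_k}$. Suppose that $u_k\to q$ uniformly and $|\tilde u_k-u_k|\le\eps_k$ in $B_R$, where $0<\eps_k\to0$. Then a subsequence of
\[
v_k=\frac{\tilde u_k-u_k}{\eps_k}
\]
converges locally uniformly in $B_1$ to a harmonic function.
\end{Proposition}

Note that $\eps_k$ may be arbitrarily small compared with $\|u_k-q\|_{L^\infty}$.

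\begin{proof}
\textbf{Step 1.} We reduce to smooth functions and define the two limits.

Fix $1<R''<R'<R$, and let $\eta_j$ be standard mollifiers. For each $k$, apply (C) twice in $B_{R'}$, with the same density $\mu_{u_k}*\eta_j+1/j$ and with boundary values $u_k*\eta_j$ and $\tilde u_k*\eta_j$. For $j=j(k)$ large, the two solutions lie within $\eps_k/(2k)$ of $u_k$ and $\tilde u_k$ in $B_{R''}$. Using them in place of $u_k,\tilde u_k$ changes $v_k$ by at most $1/k$. After replacing $R$ by $R''$, we may therefore assume that $u_k,\tilde u_k$ are smooth, and that
\[
\det D^2u_k=\det D^2\tilde u_k=f_k>0,\qquad |v_k|\le2\quad\text{in }B_R.
\]
By (A), $\mu_k:=f_k\,\ud x\rightharpoonup\ud x$ in $B_R$. For $|t|>\eps_k$, Lemma \ref{lem:matrix} with $s=t/\eps_k$ gives
\begin{equation}\label{eq:key}
\det D^2(u_k+tv_k)\le f_k\quad\text{wherever}\quad D^2(u_k+tv_k)\ge0 .
\end{equation}

Pass to a subsequence along which the graphs of $v_k$ over $\overline B_1$ converge, in the Hausdorff distance, to a compact set $G\subset\overline B_1\times[-2,2]$. For $x\in\overline B_1$ put
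\[
\underline v(x)=\min\{s:(x,s)\in G\},\qquad \overline v(x)=\max\{s:(x,s)\in G\}.
\]
Then $\underline v\le\overline v$, and $\underline v$ and $-\overline v$ are lower semicontinuous. The convergence of the graphs has two consequences:
\begin{itemize}
\item[(a)] if $x_k\to x$ in $\overline B_1$ along a subsequence, then all limit points of $v_k(x_k)$ along it lie in $[\underline v(x),\overline v(x)]$;
\item[(b)] for each $x\in\overline B_1$ there are $y_k,y_k'\to x$ in $\overline B_1$ with $v_k(y_k)\to\underline v(x)$ and $v_k(y_k')\to\overline v(x)$ along the whole sequence.
\end{itemize}

\textbf{Step 2.} We show that $\underline v$ is superharmonic and $\overline v$ is subharmonic in $B_1$.

Let $\varphi$ be a quadratic polynomial, and suppose that $\underline v-\varphi$ attains its minimum over a closed ball $N\subset B_1$ only at the center $x_0$. Assume for contradiction that $\Delta\varphi>0$. Fix $t>0$ so small that $q+t\varphi$ is convex and
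\[
\lambda:=\det(I+tD^2\varphi)=1+t\Delta\varphi+O(t^2)>1 .
\]
Let $\psi_k$ be the smooth convex solution of
\[
\det D^2\psi_k=\lambda f_k\quad\text{in }B_1,\qquad \psi_k=q+t\varphi\quad\text{on }\partial B_1.
\]
By (C), $\psi_k\to q+t\varphi$ uniformly on $N$. Hence
\[
u_k+tv_k-\psi_k=t(v_k-\varphi)+o(1)\quad\text{uniformly on }N.
\]
By (a), and by (b) at $x_0$,
\[
\liminf_k\min_{\partial N}(v_k-\varphi)\ge\min_{\partial N}(\underline v-\varphi)>(\underline v-\varphi)(x_0)=\lim_k(v_k-\varphi)(y_k).
\]
So for large $k$ the minimum of $u_k+tv_k-\psi_k$ over $N$ is attained at an interior point. At that point $D^2(u_k+tv_k)\ge D^2\psi_k>0$, and thus $\det D^2(u_k+tv_k)\ge\lambda f_k>f_k$. This contradicts \eqref{eq:key}, so $\underline v$ is superharmonic. Since \eqref{eq:key} holds for both signs of $t$, the same argument applies to $-v_k$ and shows that $-\overline v$ is superharmonic.

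\textbf{Step 3.} We show that $\underline v=\overline v$ almost everywhere in $B_1$.

Fix $\rho\in(0,1)$, and set $t=(1-\rho)^2/16$ and $w_k^\pm=u_k\pm tv_k$. We consider only $k$ so large that $\eps_k<t$ and $|w_k^\pm-q|\le3t$ on $\overline B_1$. Define the compact contact sets
\[
K_k^\pm=\bigl\{x\in\overline B_1:\ x\text{ minimizes }y\mapsto w_k^\pm(y)-p\cdot y\text{ over }\overline B_1\text{ for some }p\in\overline B_\rho\bigr\}.
\]
If $x$ is such a minimizer, comparison with $y=p$ gives $|x-p|^2\le12t<(1-\rho)^2$. Thus $x\in B_1$, $Dw_k^\pm(x)=p$ and $D^2w_k^\pm(x)\ge0$. Every $p\in\overline B_\rho$ has a minimizer, so the area formula and \eqref{eq:key} yield
\[
|B_\rho|\le\int_{K_k^\pm}\det D^2w_k^\pm\,\ud x\le\mu_k(K_k^\pm).
\]
Therefore $K_k=K_k^+\cap K_k^-$ satisfies $\mu_k(K_k)\ge2|B_\rho|-\mu_k(\overline B_1)$.

Let $F_m$ be the closure of $\bigcup_{k\ge m}K_k$. By (A), applied to $F_m$ and to $\overline B_1$,
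\[
|F_m|\ge\limsup_k\mu_k(F_m)\ge2|B_\rho|-|B_1|.
\]
The sets $F_m$ decrease, so $F=\bigcap_mF_m$ also has measure at least $2|B_\rho|-|B_1|$.

Let $x\in F$. Along a subsequence there are points $x_k\in K_k$ with $x_k\to x$. The two minimum properties of $x_k$ bound $v_k-v_k(x_k)$ from below and from above:
\[
t\,|v_k(y)-v_k(x_k)|\le|u_k(y)-u_k(x_k)|+|y-x_k|\quad\text{for all }y\in\overline B_1.
\]
Take $y=y_k$ and $y=y_k'$ from (b). In both cases the right-hand side tends to zero, so $\underline v(x)=\overline v(x)$. Letting $\rho\to1$ completes this step.

\textbf{Step 4.} If $\overline{B_r(x)}\subset B_1$, then Steps 2 and 3 give
\[
\overline v(x)\le\frac1{|B_r|}\int_{B_r(x)}\overline v=\frac1{|B_r|}\int_{B_r(x)}\underline v\le\underline v(x).
\]
Hence $\underline v=\overline v$ everywhere in $B_1$, and this function is continuous and harmonic. By (a), $v_k$ converges to it locally uniformly.
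\end{proof}

\section{Large sections of global solutions}\label{sec:sections}

Let $u$ solve \eqref{eq:MA}, with $\mu$ satisfying \eqref{eq:per}. The set $\partial u(\R^n)$ has positive measure, while the slopes that are subgradients at two different points form a null set \cite[Section 1.1]{G}. So some $p$ is a subgradient at exactly one point $x_0$. Replace $u$ by a suitable positive multiple of $u(x_0+x)-u(x_0)-p\cdot x$. This affects neither \eqref{eq:per} nor the assertions to be proved, and gives
\begin{equation}\label{eq:norm}
u(0)=0,\qquad u>0\ \text{ in }\R^n\setminus\{0\},\qquad \mu(\mathbb T^n)=1 .
\end{equation}
We assume \eqref{eq:norm} in this section. By convexity, $u(x)\ge|x|\min_{\partial B_1}u$ for $|x|\ge1$. The open convex sets
\[
S_h=\{u<h\},\qquad h>0,
\]
are therefore bounded. They contain $0$ and increase to $\R^n$. All dilations below are centered at $0$.

\begin{Lemma}\label{lem:blow}
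\textup{(i)} There are $\delta\in(0,1)$ and $h_0>0$ such that $(1+\delta)S_h\subset S_{2h}$ for all $h\ge h_0$.

\textup{(ii)} Every sequence $h_k\to\infty$ has a subsequence for which there are invertible linear maps $L_k$ with $h_k^{-1}u(L_kx)\to q(x)$ locally uniformly in $\R^n$.
\end{Lemma}

\begin{proof}
By John's lemma there are invertible linear maps $T_h$ and points $a_h$ such that
\[
B_1(a_h)\subset\Omega_h:=T_h^{-1}S_h\subset B_n(a_h).
\]
Since $0\in\Omega_h$, we have $\Omega_h\subset B_{2n}$. Any given ball lies in $S_h$ for large $h$, so $\|T_h^{-1}\|\to0$ as $h\to\infty$. The function $U_h(x)=h^{-1}u(T_hx)$ satisfies $\Omega_h=\{U_h<1\}$ and
\[
\mu_{U_h}=\lambda_h\nu_h,\qquad\text{where}\quad\lambda_h=\frac{|\det T_h|^2}{h^n},\quad\nu_h(E)=\frac{\mu(T_hE)}{|\det T_h|}.
\]
The cells $T_h^{-1}(z+[0,1)^n)$, $z\in\Z^n$, partition $\R^n$. Their diameter tends to zero, and $\nu_h$ gives each of them its Lebesgue measure. Hence $\nu_h\rightharpoonup\ud x$, and for large $h$,
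\[
\nu_h(B_{1/2}(a_h))\ge|B_{1/4}|,\qquad\nu_h(\Omega_h)\le|B_{2n+1}|.
\]

Since $0\le U_h\le1$ in $B_1(a_h)$, we have $\partial U_h(B_{1/2}(a_h))\subset\overline B_2$. This gives $\lambda_h\le8^n$. Next, (B) applied to $U_h-1$ gives
\[
(1-U_h(x))^n\le C(n)\,\lambda_h\operatorname{dist}(x,\partial\Omega_h)\quad\text{for }x\in\Omega_h.
\]
Both $\lambda_h$ and the distance are bounded above, and $U_h(0)=0$. So there is $c=c(n)\in(0,1)$ such that, for large $h$,
\begin{equation}\label{eq:inner}
c\le\lambda_h\le8^n,\qquad B_c(x)\subset\Omega_h\quad\text{whenever }U_h(x)<\tfrac12 .
\end{equation}
Such points $x$ satisfy $|x|<2n$, so $(1+\delta)x\in\Omega_h$ with $\delta=c/(2n)$. In other words, $(1+\delta)S_{h/2}\subset S_h$ for large $h$, which is (i).

For large $h$ we have $B_c\subset\Omega_h$ by \eqref{eq:inner}. Iterating (i), we get $0\le U_h<2^j$ in $B_{c(1+\delta)^j}$ for all $j\ge0$. The convex functions $U_h$ are thus locally bounded in $\R^n$, uniformly for large $h$. Along a subsequence, $U_{h_k}\to U$ locally uniformly and $\lambda_{h_k}\to\lambda>0$. By (A), $\mu_U=\lambda\,\ud x$. Since $U\ge0=U(0)$, (D) shows that $U(x)=\frac12x^\top Mx$ with $M$ symmetric and positive definite. Now (ii) holds with $L_k=T_{h_k}M^{-1/2}$.
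\end{proof}

\begin{Lemma}\label{lem:growth}
Let $\gamma=1-\log_2(1+\delta)\in(0,1)$. For each $z\in\R^n$ there is a constant $C$ such that
\[
\sup_{x\in S_h}|u(x+z)-u(x)|\le Ch^\gamma\quad\text{for all }h\ge1.
\]
\end{Lemma}

\begin{proof}
Enlarge $h_0$ so that $\pm z\in\delta S_{h_0}$. By monotonicity it suffices to treat $h=2^jh_0$ with $j\ge0$ an integer. Put $m=(1+\delta)^j=(h/h_0)^{1-\gamma}\ge1$. Lemma \ref{lem:blow}(i) gives $\pm mz\in\delta S_h$. Thus, for $x\in S_h$,
\[
x\pm mz\in S_h+\delta S_h=(1+\delta)S_h\subset S_{2h}.
\]
Since $u$ is convex and nonnegative,
\[
-\frac{2h}m\le\frac{u(x)-u(x-mz)}m\le u(x+z)-u(x)\le\frac{u(x+mz)-u(x)}m\le\frac{2h}m .
\]
Finally, $2h/m=2h_0^{1-\gamma}h^\gamma$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Both Theorem \ref{thm:main} and the uniqueness in Theorem \ref{thm:unique} follow from the next statement.

\begin{Proposition}\label{prop:affine}
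Let $u$ and $\tilde u$ be convex solutions of \eqref{eq:MA}, and assume \eqref{eq:per} and \eqref{eq:norm}. Suppose that for some $\gamma\in(0,1)$ and $C_0>0$,
\[
\sup_{S_h}|\tilde u-u|\le C_0h^\gamma\quad\text{for all }h\ge1 .
\]
Then $\tilde u-u$ is affine.
\end{Proposition}

\begin{proof}
Define
\[
E(h)=\min_{\ell\text{ affine}}\ \sup_{S_h}|\tilde u-u-\ell|,
\]
so that $E(h)\le C_0h^\gamma$ for $h\ge1$. Suppose that $\tilde u-u$ is not affine. Then $E(h)>0$ for all large $h$. We claim that there is $C_1=C_1(n)$ such that
\begin{equation}\label{eq:decay}
\limsup_{h\to\infty}\frac{E(\theta h)}{E(h)}\le C_1\theta\quad\text{for every }\theta\in(0,\tfrac1{16}).
\end{equation}

Choose $h_k\to\infty$ realizing the upper limit, and pass to a subsequence with maps $L_k$ as in Lemma \ref{lem:blow}(ii). Let $\ell_k$ attain the minimum in $E(h_k)$, and set
\[
u_k(x)=\frac{u(L_kx)}{h_k},\qquad\tilde u_k(x)=\frac{(\tilde u-\ell_k)(L_kx)}{h_k},\qquad\eps_k=\frac{E(h_k)}{h_k}\to0 .
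\]
The convex functions $u_k$ and $\tilde u_k$ have the same Monge-Amp\`ere measure, and $|\tilde u_k-u_k|\le\eps_k$ in $\{u_k<1\}$. Since $u_k$ is convex, $u_k(0)=0$ and $u_k\to q$ locally uniformly, for large $k$ we have
\[
B_{4/3}\subset\{u_k<1\},\qquad L_k^{-1}S_{\theta h_k}=\{u_k<\theta\}\subset B_{2\sqrt\theta}\subset B_{1/2}.
\]
By Proposition \ref{prop:harm}, a subsequence of $v_k=(\tilde u_k-u_k)/\eps_k$ converges uniformly in $B_{1/2}$ to a function $v$ that is harmonic in $B_1$, with $|v|\le1$. Its first-order Taylor polynomial $\ell$ at $0$ satisfies $|v-\ell|\le C(n)|x|^2$ in $B_{1/2}$. Using the affine function $\ell_k+E(h_k)\,\ell\circ L_k^{-1}$ in the definition of $E(\theta h_k)$, we obtain
\[
\frac{E(\theta h_k)}{E(h_k)}\le\sup_{B_{2\sqrt\theta}}|v_k-\ell|\le4C(n)\theta+o(1).
\]
This proves \eqref{eq:decay}.

Since $\gamma<1$, we can fix $\theta\in(0,\frac1{16})$ with $C_1\theta<\frac12\theta^\gamma$. Then $e(h)=h^{-\gamma}E(h)$ satisfies $e(h)\le\frac12e(h/\theta)$ for all large $h$. For such $h$ and every $j\ge1$,
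\[
e(h)\le2^{-j}e(\theta^{-j}h)\le2^{-j}C_0 .
\]
Hence $E(h)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume \eqref{eq:norm}. Let $e_1,\dots,e_n$ be the standard basis. By \eqref{eq:per}, each $u(\cdot+e_i)$ solves \eqref{eq:MA}. Lemma \ref{lem:growth} and Proposition \ref{prop:affine} give $a_i\in\R^n$ and $c_i\in\R$ such that
\[
u(x+e_i)-u(x)=a_i\cdot x+c_i\quad\text{in }\R^n.
\]
The number $a_i\cdot e_j=u(e_i+e_j)-u(e_i)-u(e_j)+u(0)$ is symmetric in $i$ and $j$. So the matrix $A$ with columns $a_i$ is symmetric. Put $b_i=c_i-\frac12A_{ii}$ and $P(x)=\frac12x^\top Ax+b\cdot x$. Then $P(x+e_i)-P(x)=a_i\cdot x+c_i$, and therefore $u-P$ is $\Z^n$-periodic.

In particular $u-P$ is bounded, so $r^{-2}u(rx)\to\frac12x^\top Ax$ locally uniformly as $r\to\infty$. Thus $A\ge0$. The Monge-Amp\`ere measures of these rescalings are $r^{-n}\mu(r\,\cdot)$, and they converge weakly to $\mu(\mathbb T^n)\,\ud x$. By (A), $\det A=\mu(\mathbb T^n)>0$. Hence $A$ is positive definite.
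\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Two periodic solutions with the same $P$ have a bounded difference. Normalize the first as in \eqref{eq:norm}, and apply the same transformation to the second. By Proposition \ref{prop:affine} the difference is affine, and being bounded it is constant.

For existence we follow \cite[Section 4]{JLTT}. Li \cite{Li} proved that if $f$ is smooth, positive and $\Z^n$-periodic with $\int_{[0,1)^n}f=\det A$, then there is a smooth periodic $\xi$ with $A+D^2\xi>0$ and $\det(A+D^2\xi)=f$. Apply this to the convolutions $f_j$ of $\mu$ with Gaussians of variance $1/j$, and normalize the solutions by $\xi_j(0)=0$. We have $\partial_{ii}\xi_j\ge-A_{ii}$, and by periodicity $\partial_i\xi_j$ has a zero on every unit segment parallel to $e_i$. Hence $|\partial_i\xi_j|\le A_{ii}$. A subsequence of $\xi_j$ therefore converges uniformly to a periodic function $\xi$. The function $P+\xi$ is convex, and it solves \eqref{eq:MA} by (A).
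\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AL87} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem{AL89} M. Avellaneda and F.-H. Lin, \emph{Un th\'eor\`eme de Liouville pour des \'equations elliptiques \`a coefficients p\'eriodiques}, C. R. Acad. Sci. Paris S\'er. I Math. 309 (1989), 245--250.

\bibitem{BP} G. Barles and B. Perthame, \emph{Exit time problems in optimal control and vanishing viscosity method}, SIAM J. Control Optim. 26 (1988), 1133--1148.

\bibitem{C90} L. A. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation}, Ann. of Math. 131 (1990), 135--150.

\bibitem{CG} L. A. Caffarelli and C. E. Guti\'errez, \emph{Properties of the solutions of the linearized Monge-Amp\`ere equation}, Amer. J. Math. 119 (1997), 423--465.

\bibitem{CL03} L. A. Caffarelli and Y.Y. Li, \emph{An extension to a theorem of J\"orgens, Calabi, and Pogorelov}, Comm. Pure Appl. Math. 56 (2003), 549--583.

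\bibitem{CL04} L. A. Caffarelli and Y.Y. Li, \emph{A Liouville theorem for solutions of the Monge-Amp\`ere equation with periodic data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 97--120.

\bibitem{CNS} L. A. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations. I. Monge-Amp\`ere equation}, Comm. Pure Appl. Math. 37 (1984), 369--402.

\bibitem{Ca} E. Calabi, \emph{Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens}, Michigan Math. J. 5 (1958), 105--126.

\bibitem{E} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.

\bibitem{G} C. E. Guti\'errez, \emph{The Monge-Amp\`ere equation}, 2nd ed., Birkh\"auser, 2016.

\bibitem{GN} C. E. Guti\'errez and T. Nguyen, \emph{Interior gradient estimates for solutions to the linearized Monge-Amp\`ere equation}, Adv. Math. 228 (2011), 2034--2070.

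\bibitem{HT} J. Hu and X. Tu, \emph{A Liouville theorem for plurisubharmonic functions with periodic complex Monge-Amp\`ere measure}, arXiv:2610.40004 (2026).

\bibitem{JLTT} T. Jin, Y.Y. Li, H. V. Tran and X. Tu, \emph{A Liouville theorem for convex functions with periodic Monge-Amp\`ere measure}, arXiv:2511.15021 (2025).

\bibitem{J} K. J\"orgens, \emph{\"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$}, Math. Ann. 127 (1954), 130--134.

\bibitem{Li} Y.Y. Li, \emph{Some existence results for fully nonlinear elliptic equations of Monge-Amp\`ere type}, Comm. Pure Appl. Math. 43 (1990), 233--271.

\bibitem{LL} Y.Y. Li and S. Lu, \emph{Monge-Amp\`ere equation with bounded periodic data}, Anal. Theory Appl. 38 (2022), 128--147.

\bibitem{MS} J. Moser and M. Struwe, \emph{On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus}, Bol. Soc. Brasil. Mat. 23 (1992), 1--20.

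\bibitem{P} A. V. Pogorelov, \emph{On the improper convex affine hyperspheres}, Geom. Dedicata 1 (1972), 33--46.

\bibitem{S} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\end{thebibliography}

\end{document}
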